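\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\let\Im\relax
\let\Re\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\coinf}{C_{\rm c}^\infty}
\newcommand{\WFA}{{\rm WF}_{\rm a}}
\newcommand{\dvol}{d{\rm vol}_g}
\newcommand{\Gr}{G_{\rm ret}}
\newcommand{\Ga}{G_{\rm adv}}

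\begin{document}
\title[Analytic Hadamard states and conservation of charge]{Analytic Hadamard states, Galerkin approximation and conservation of charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Field Theory on curved spacetimes, Hadamard states, Wick rotation, Dirichlet-to-Neumann operator}
\subjclass[2020]{81T20, 35A18, 35L05}

\begin{abstract}
We give a short proof of the theorem of G\'erard and Wrochna that the Klein-Gordon field has a pure analytic Hadamard state whenever the spacetime, the potential and some spacelike Cauchy surface are analytic. The state is defined by a Dirichlet-to-Neumann operator in imaginary time. Galerkin approximations of the imaginary time solutions solve ordinary differential equations, so they extend to complex time, and conservation of charge bounds these extensions uniformly. This replaces both the calculus of Calder\'on projectors and the edge of the wedge argument. Compact and non-compact Cauchy surfaces are treated together.
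\end{abstract}

\maketitle

\section{Introduction \& summary}

\subsection{Analytic Hadamard states}
The physically admissible states of a free field on a curved spacetime are singled out by the \emph{Hadamard condition}, which requires the wave front set of the two-point function to contain only positive frequencies. On an analytic spacetime one can ask the same of the analytic wave front set. Strohmaier, Verch and Wollenberg \cite{SVW} proposed this stronger condition, derived the Reeh-Schlieder property from it, and verified it for ground and thermal states on stationary spacetimes. For further consequences of conditions of this kind see \cite{SW}.

The usual existence proof for Hadamard states \cite{FNW} deforms the metric in one region and leaves it unchanged in another, which cannot be done analytically. The general existence problem was solved by G\'erard and Wrochna, and the purpose of this paper is to give a simpler proof of their result. The terminology is explained in Sect.~\ref{sec:kg}.

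\begin{theorem}[{\cite[Thm.~1.1]{GW}}]\label{thm:main}
Assume that the analytic spacetime $(M,g)$ contains an analytic spacelike Cauchy hypersurface $\Sigma$. Then for every real analytic $V:M\to\rr$, the operator $P=-\Box_g+V$ admits a pure analytic Hadamard state.
\end{theorem}

There is no hypothesis on the sign of $V$, or on the behavior of $g$ and $V$ at infinity. As in \cite{GW}, the state will be quasi-free and gauge invariant.

\subsection{Outline of proof}
We divide the Gaussian time by a small positive function on $\Sigma$. In the resulting time variable $t$, the Lagrangian of $P$ extends to the complex disc $|z|<2$, where it is uniformly close to a static one. Consequently, for every $t\in[-1,1]$ the action along the straight segment from $t$ to $\ii$ defines a coercive form $B_t$ on functions vanishing at $\ii$.

The Lax-Milgram lemma for $B_0$ solves the Dirichlet problem in imaginary time and yields a \emph{Dirichlet-to-Neumann operator} $N$ with $N+N^*>0$. The space of Cauchy data is the direct sum of the graphs of $N$ and $-N^*$, and this splitting defines a pure state.

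The main point is to show that the solutions of $Pu=0$ with Cauchy data $(a,Na)$ have positive frequency. To do so we restrict the Lagrangian to a finite dimensional space $E\subset\coinf(\Sigma)$. The field equation becomes a linear ordinary differential equation, so the imaginary time solution extends to a holomorphic function $F_E$ on the disc, with $F_E(\ii)=0$. Integrating by parts along the segment $[t,\ii]$ one finds
\begin{equation}\label{eq:idea}
2\Re B_t(F_E,F_E)=\text{charge of $F_E$ at the real time $t$}.
\end{equation}
The charge is conserved. Hence the elliptic estimate on $[0,\ii]$ carries over to all the segments $[t,\ii]$, and $F_E$ is bounded, independently of $E$, on the triangle which they sweep out. A shift of contour into this triangle shows that negative frequency wave packets have an exponentially small pairing with $F_E$, and thus with $u$. This gives the required bound on the wave front set over $\Sigma$, and propagation of singularities extends it to $M$.

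\subsection{Discussion of earlier work}
We take from \cite{GW} the idea of a Wick rotation in a thin neighborhood of $\Sigma$, with a Dirichlet condition which makes the problem coercive, and the reduction to $\Sigma$ by propagation of singularities. The construction in \cite{GW} is based on Calder\'on projectors, following \cite{G1}. It uses pseudodifferential parametrices and Poisson operators. For non-compact $\Sigma$ it also needs a complete analytic conformal metric and limiting arguments for positivity and purity. The holomorphic extension is obtained there, following Schapira \cite{Sch}, from analytic elliptic regularity, decompositions into boundary values, propagation of singularities and Martineau's edge of the wedge theorem. That approach is presented in the book \cite{G2} and developed further in \cite{W}. The paper \cite{GMW} treats Wick rotation by pseudodifferential factorization, for the $C^\infty$ Hadamard condition and under bounded geometry assumptions.

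Here the state and the exponential estimate are obtained from the Lax-Milgram lemma, linear ordinary differential equations and Cauchy's theorem. Beyond the definition and elementary properties of the analytic wave front set, the only microlocal input is the classical Thm.~\ref{thm:prop}. It is also used in \cite{GW}, and we need it only for the reduction to $\Sigma$.

Several of the other ingredients are well known. These include the description of pure quasi-free states by graphs of operators, the relation between Calder\'on projectors and Dirichlet-to-Neumann operators, and the convergence of the Galerkin method \cite{C}. Integrating a linear differential equation against the conjugate solution along a complex path is Hille's \emph{Green's transform} \cite{Hi}. Deformations of the time contour through complex metrics are central in \cite{KS}, and wave packets are used to test analyticity of states in \cite{SW}. The step which we have not found in the literature is the use of \eqref{eq:idea} to continue Galerkin approximations from imaginary to real time with a uniform bound (Prop.~\ref{prop:key}).

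\subsection{Plan of the paper}
Sect.~\ref{sec:kg} states the background results that we use and reduces the Hadamard condition to a statement over $\Sigma$. The forms $B_t$ are introduced in Sect.~\ref{sec:wick} and the state in Sect.~\ref{sec:state}. The proof of Thm.~\ref{thm:main} is completed in Sect.~\ref{sec:had}.

\subsection{Notation}
The signature of $g$ is $(-,+,\dots,+)$. Sesquilinear forms are antilinear in the first argument. We write $(\cdot|\cdot)_M$ and $(\cdot|\cdot)_\Sigma$ for the $L^2$ products defined by $\dvol$ and by the induced Riemannian density $d\sigma$ on $\Sigma$. Operators on $M$ are identified with their kernels by means of $\dvol$. The causal future and past of a set $K$ are denoted by $J^\pm(K)$.

\section{Klein-Gordon fields and the Hadamard condition}\label{sec:kg}

\subsection{Quasi-free states}
Every inextensible causal curve meets $\Sigma$ exactly once, and $M$ is globally hyperbolic. In particular the causal relation is closed, the sets $J^+(x)\cap J^-(x')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact for compact $K$, and no future or past inextensible causal curve stays in a compact set \cite{BGP,ON}.

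Let $\Gr,\Ga$ be the retarded and advanced inverses of $P$, and $G=\Gr-\Ga$. With $n$ the future unit normal to $\Sigma$, we set
\[
\rho u=(u|_\Sigma,\ii^{-1}\p_nu|_\Sigma),\qquad
q(f,f')=(f_0|f_1')_\Sigma+(f_1|f_0')_\Sigma,
\]
for $f,f'\in\cV:=\coinf(\Sigma)^2$. The hermitian form $q$ is the \emph{charge}. The map $\rho G:\coinf(M)\to\cV$ is continuous and onto, its kernel is $P\coinf(M)$, and $q(\rho G\varphi,\rho G\varphi')=\ii(\varphi|G\varphi')_M$; see \cite{BGP,G2}.

The field algebra of $P$ is the CCR algebra of $(\cV,q)$. Its gauge invariant \emph{quasi-free states} correspond to the pairs of hermitian forms $\lambda^\pm$ on $\cV$ such that
\begin{equation}\label{eq:state}
\lambda^\pm\geq0,\qquad \lambda^+-\lambda^-=q,
\end{equation}
see \cite[Sect.~17.1]{DG}. Let $\mu=\lambda^++\lambda^-$. The state is \emph{pure} if and only if
\begin{equation}\label{eq:pure}
\mu(f,f)=\sup_{0\neq f'\in\cV}\frac{|q(f,f')|^2}{\mu(f',f')},\qquad f\in\cV.
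\end{equation}
This is the standard criterion \cite{KW}, written for the real covariance $\frac12\Re\mu$ and the symplectic form $\Im q$.

We only consider continuous $\lambda^\pm$. The \emph{two-point functions} $\Lambda^\pm\in\mathcal D'(M\times M)$ are then defined by
\[
(\varphi|\Lambda^\pm\varphi')_M=\lambda^\pm(\rho G\varphi,\rho G\varphi').
\]
They are hermitian, solve the Klein-Gordon equation in each variable, and satisfy $\Lambda^+-\Lambda^-=\ii G$.

\subsection{The analytic wave front set}\label{ss:wf}
For $X=(x_0,\xi)\in T^*\rr^d$, $\nu\geq1$ and a real cutoff function $\chi\in\coinf(\rr^d)$, consider the wave packet
\begin{equation}\label{eq:packet}
\varphi_{X,\nu}(x)=\chi(x)\,\e^{\ii\nu x\cdot\xi-\nu(x-x_0)^2/2}.
\end{equation}
Let $u$ be a distribution, $X_*=(x_*,\xi_*)$ with $\xi_*\neq0$, and let $\chi=1$ near $x_*$. Then $X_*$ lies outside the \emph{analytic wave front set} $\WFA(u)$ if and only if, for some $c>0$,
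\[
\langle u,\overline{\varphi_{X,\nu}}\rangle=O(\e^{-c\nu})\quad\text{uniformly for $X$ near $X_*$}.
\]
This agrees with the other usual definitions; see \cite{B}, \cite{Sj} and \cite[Sect.~9.6]{H2}. The set $\WFA(u)$ is conic, transforms covariantly under analytic changes of coordinates, and is unchanged when $u$ is multiplied by a non-vanishing analytic function. Complex conjugation of $u$ reverses the sign of $\xi$.

\begin{theorem}[{\cite[Thms.~5.1 and 7.1]{H1}, see also \cite{Sj}}]\label{thm:prop}
Let $Q$ be a differential operator with analytic coefficients and real principal symbol $\sigma_Q$, and let $u$ be a distribution. Then $\WFA(u)\setminus\WFA(Qu)\subset\sigma_Q^{-1}(0)$. An integral curve of the Hamiltonian field of $\sigma_Q$ in $\sigma_Q^{-1}(0)\setminus\WFA(Qu)$, along which $\p_\xi\sigma_Q\neq0$, is either contained in $\WFA(u)$ or disjoint from it.
\end{theorem}

\subsection{The analytic Hadamard condition}
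Let $\cN^+$, resp.~$\cN^-$, be the set of non-zero null covectors which are positive, resp.~negative, on future timelike vectors. For a distribution $\Lambda$ on $M\times M$, the set $\WFA(\Lambda)'$ is obtained from $\WFA(\Lambda)$ by changing the sign of the second covector.

\begin{definition}
A quasi-free state is called \emph{analytic Hadamard} if
\begin{equation}\label{eq:had}
\WFA(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm.
\end{equation}
\end{definition}

By \cite[Thm.~8.2.12]{H2}, condition \eqref{eq:had} implies that $\Lambda^\pm$ map $\coinf(M)$ to $C^\infty(M)$. The following reduction is of a familiar type, cf.~\cite{SVW,GW}.

\begin{lemma}\label{lem:reduc}
Suppose that the kernels $\Lambda^+$ and $\Lambda^-$ of a quasi-free state are complex conjugate, and that $\WFA(\Lambda^+)'$ contains no point $(X,X')$ with $X\in\cN^-$ lying over $\Sigma$. Then \eqref{eq:had} holds.
\end{lemma}

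\begin{proof}
Write $X=(x,\xi)$, $X'=(x',\xi')$. We apply Thm.~\ref{thm:prop} on $M\times M$ to the operator $P$ acting in $x$.

Let $(X,X')\in\WFA(\Lambda^+)'$ with $\xi\neq0$. Then $X$ is null, and we can move it along its bicharacteristic until it lies over $\Sigma$, keeping $X'$ fixed and staying in $\WFA(\Lambda^+)'$. The flow preserves $\cN^\pm$, so $X\in\cN^+$. Using also complex conjugation, we get
\begin{equation}\label{eq:first}
(X,X')\in\WFA(\Lambda^\pm)',\ \ \xi\neq0\quad\Longrightarrow\quad X\in\cN^\pm.
\end{equation}

It remains to exclude vanishing covectors. The analytic wave front set of $P\Gr$, the kernel of the identity, is conormal to the diagonal and has no point with $\xi'=0$. If $\WFA(\Gr)$ had such a point, then by Thm.~\ref{thm:prop} a whole inextensible null geodesic through $x$ would lie in $J^+(x')$. Its past half would stay in the compact set $J^+(x')\cap J^-(x)$, which is impossible. The same reasoning applies to $\Ga$. Since $\Lambda^+-\Lambda^-=\ii G$, a point of $\WFA(\Lambda^+)'$ with $\xi'=0$ would therefore also belong to $\WFA(\Lambda^-)'$, contradicting \eqref{eq:first}.

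As $\Lambda^+$ is hermitian, $\WFA(\Lambda^+)'$ is invariant under the exchange of $X$ and $X'$. Hence neither covector vanishes on it, and both lie in $\cN^+$ by \eqref{eq:first}. Conjugation gives the assertion for $\Lambda^-$.
\end{proof}

\section{The action in complex time}\label{sec:wick}

\subsection{Choice of the time variable}
The normal exponential map of $\Sigma$ provides analytic Gaussian coordinates $(x^0,y)$ on a neighborhood of $\Sigma$, with $y\in\Sigma$ and $\p_{x^0}$ future directed. In these coordinates
\[
g=-(dx^0)^2+h(x^0,y),\qquad \dvol=m(x^0,y)\,dx^0d\sigma,\qquad m(0,y)=1.
\]
Let $h_0=h(0,\cdot)$. We measure complex covectors on $\Sigma$ in the hermitian norm defined by $h_0$, and bilinear forms on them in the corresponding operator norm. The Taylor series in $x^0$ extend $m$, $h^{-1}$ and $V$ holomorphically to small complex $x^0$, locally uniformly in $y$. We fix $\varepsilon=1/100$.

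\begin{lemma}\label{lem:delta}
There is a smooth function $\delta:\Sigma\to\left]0,1\right]$ with $|d\delta|\leq\varepsilon$ such that the Gaussian coordinates and the above extensions are defined for real, resp.~complex, $x^0$ with $|x^0|\leq2\delta(y)$, and satisfy there
\begin{equation}\label{eq:small}
|m-1|\leq\varepsilon,\qquad |mh^{-1}-h_0^{-1}|\leq\varepsilon,\qquad \delta^2|mV|\leq\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\psi_j)_{j\geq1}$ be a locally finite partition of unity with $0\leq\psi_j\in\coinf(\Sigma)$. Over the compact set $\supp\psi_j$, every sufficiently small constant $\delta_j\in\left]0,1\right]$ has the required properties. We choose it so that also $\delta_j\sup|d\psi_j|\leq2^{-j}\varepsilon$, and set $\delta=\sum_j\delta_j\psi_j$. Then $|d\delta|\leq\varepsilon$, and for each $y$ there is a $j$ with $y\in\supp\psi_j$ and $\delta(y)\leq\delta_j$.
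\end{proof}

We set $t=x^0/\delta(y)$ and $Z=\{|t|<1\}\subset M$, so that $Z$ is identified with $\left]-1,1\right[\times\Sigma$. Complex values of $t$ are denoted by $z=t+\ii s$ and range over the disc $D=\{|z|<2\}$. The function $\delta$ need not be analytic, because wave front sets will be computed in the coordinates $(x^0,y)$.

\subsection{The Lagrangian}
From now on $d$ is the differential on $\Sigma$. For $z\in D$ and $w,\dot w,u,\dot u\in\coinf(\Sigma)$ let
\begin{multline*}
L_z(w,\dot w;u,\dot u)\\
=\int_\Sigma\Big(\dot w\dot u-h^{-1}\big(\delta\,dw-z\dot w\,d\delta,\ \delta\,du-z\dot u\,d\delta\big)-\delta^2Vwu\Big)m\,\delta^{-1}d\sigma,
\end{multline*}
where $m,h^{-1},V$ are evaluated at $(\delta(y)z,y)$. This is a symmetric \emph{bilinear} form in the pairs $(w,\dot w)$ and $(u,\dot u)$. It is holomorphic in $z$, and its coefficients are real for real $z$.

In the variables $(t,y)$ the derivative $\p_{x^0}$ becomes $\delta^{-1}\p_t$, the spatial differential at fixed $x^0$ becomes $d-t\delta^{-1}(d\delta)\p_t$, and $\dvol=m\delta\,dt\,d\sigma$. Green's formula therefore reads
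\begin{equation}\label{eq:green}
\int_{\pm t>0}(Pw)u\,\dvol=\mp\int_\Sigma(\p_nw)u\,d\sigma-\int_{0<\pm t<1}L_t(w,\p_tw;u,\p_tu)\,dt
\end{equation}
for $w\in\coinf(Z)$ and $u\in C^\infty(Z)$.

Let $\cH=L^2(\Sigma,\delta^{-1}d\sigma)$. We denote its norm by $\|\cdot\|$, and use the same symbol for $1$-forms. We compare $L_z$ with the static Lagrangian
\[
L^0(w,\dot w;u,\dot u)=\int_\Sigma\big(\dot w\dot u-h_0^{-1}(\delta\,dw,\delta\,du)\big)\delta^{-1}d\sigma.
\]
Setting $\|(u,\dot u)\|_1^2=\|u\|^2+\|\delta\,du\|^2+\|\dot u\|^2$, we have
\begin{equation}\label{eq:close}
|(L_z-L^0)(w,\dot w;u,\dot u)|\leq8\varepsilon\,\|(w,\dot w)\|_1\|(u,\dot u)\|_1,\qquad z\in D.
\end{equation}
Indeed, the three quantities in \eqref{eq:small} contribute at most $\varepsilon$, $\varepsilon(1+2\varepsilon)^2$ and $\varepsilon$ to the constant, and removing the terms with $z\,d\delta$ costs at most $4\varepsilon+4\varepsilon^2$.

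\subsection{Coercivity along segments}
The letter $E$ will always denote a subspace of $\coinf(\Sigma)$ spanned by finitely many real functions. These subspaces are directed by inclusion, and $\lim_E$ means the limit along this directed set. Let
\[
\cW_E=\{v\in H^1([0,1];E):v(1)=0\},\qquad
\|v\|_\cW^2=\int_0^1\big(\|\p_rv\|^2+\|\delta\,dv\|^2\big)dr,
\]
and let $\cW$ be the completion of $\bigcup_E\cW_E$ in this norm. Each $\cW_E$ is a closed subspace of the Hilbert space $\cW$. Since $v(1)=0$,
\begin{equation}\label{eq:sup}
\sup_{0\leq r\leq1}\|v(r)\|\leq\|v\|_\cW.
\end{equation}
For $t\in[-1,1]$ we parametrize the segment $[t,\ii]$ by $t+r\zeta$, where $\zeta=\ii-t$, and define the sesquilinear form
\[
B_t(w,v)=\ii\zeta\int_0^1L_{t+r\zeta}(\overline w,\zeta^{-1}\p_r\overline w;\,v,\zeta^{-1}\p_rv)\,dr.
\]

\begin{lemma}\label{lem:coercive}
The forms $B_t$ extend to $\cW$, satisfy $B_t(\overline w,v)=B_t(\overline v,w)$, and
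\begin{equation}\label{eq:coercive}
|B_t(w,v)|\leq2\|w\|_\cW\|v\|_\cW,\qquad \Re B_t(v,v)\geq\tfrac14\|v\|_\cW^2.
\end{equation}
\end{lemma}

\begin{proof}
The symmetry is that of $L_z$. Since $\zeta=\ii(1+\ii t)$, replacing $L_z$ by $L^0$ turns $B_t$ into
\[
\int_0^1\Big((1+\ii t)^{-1}(\p_rw|\p_rv)_\cH+(1+\ii t)(\delta\,dw|\delta\,dv)_\cH\Big)dr.
\]
This form has norm at most $\sqrt2$, and for $w=v$ its real part is at least $\frac12\|v\|_\cW^2$. By \eqref{eq:close}, \eqref{eq:sup} and $1\leq|\zeta|\leq\sqrt2$, it differs from $B_t$ by a form of norm at most $16\sqrt2\,\varepsilon<\frac14$.
\end{proof}

\section{The Dirichlet-to-Neumann operator and the state}\label{sec:state}

\subsection{The Dirichlet-to-Neumann operator}
By \eqref{eq:sup}, the trace $v\mapsto v(0)$ extends to a bounded map $\cW\to\cH$. Let $\cW^0$ be its kernel and $\cT\subset\cH$ its range, which we equip with the Hilbert norm of $\cW/\cW^0$. The space $\coinf(\Sigma)$ embeds continuously in $\cT$, because $a$ is the trace of $(1-r)a$. It is dense, because $\bigcup_E\cW_E$ is dense in $\cW$.

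A function $b\in\coinf(\Sigma)$ also defines the element $(\cdot|b)_\Sigma$ of the anti-dual $\cT^*$. This embedding is continuous, since $|(a|b)_\Sigma|\leq\|a\|\|\delta b\|$. Its range is dense, since an element of $\cT\subset\cH$ orthogonal to all test functions is zero. We keep the notation $(a|b)_\Sigma=\overline{(b|a)_\Sigma}$ for the pairing of $a\in\cT$ and $b\in\cT^*$. Thus $\cV$ is continuously and densely embedded in
\[
\cX=\cT\oplus\cT^*,
\]
and $q$ and complex conjugation extend continuously to $\cX$.

\begin{proposition}\label{prop:DN}
There is a bounded operator $N:\cT\to\cT^*$ with the following properties.
\begin{enumerate}
\item For each $a\in\cT$ there is $v_a\in\cW$ with $v_a(0)=a$, $\|v_a\|_\cW\leq8\|a\|_\cT$ and
\begin{equation}\label{eq:DN}
B_0(w,v_a)=(w(0)|Na)_\Sigma,\qquad w\in\cW.
\end{equation}
\item One has $\Re(a|Na)_\Sigma\geq\frac14\|a\|_\cT^2$ and $N^*\overline a=\overline{Na}$.
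\end{enumerate}
\end{proposition}

\begin{proof}
By the Lax-Milgram lemma on $\cW^0$, there is a unique $v_a\in\cW$ with trace $a$ such that $B_0(\cdot,v_a)$ vanishes on $\cW^0$. Then \eqref{eq:DN} defines $Na\in\cT^*$, with $\|Na\|_{\cT^*}\leq2\|v_a\|_\cW$. For any $w$ with trace $a$,
\[
\tfrac14\|v_a\|_\cW^2\leq\Re B_0(v_a,v_a)=\Re(a|Na)_\Sigma=\Re B_0(w,v_a)\leq2\|w\|_\cW\|v_a\|_\cW.
\]
As $\|a\|_\cT\leq\|v_a\|_\cW$, this gives both inequalities. Finally, $(\overline b|Na)_\Sigma=B_0(\overline{v_b},v_a)$ is symmetric in $a,b\in\cT$, which means that $N^*\overline a=\overline{Na}$.
\end{proof}

\subsection{The state and its purity}
Consider the subspaces
\[
\cX^+=\{(a,Na):a\in\cT\},\qquad \cX^-=\{(b,-N^*b):b\in\cT\}.
\]
The operator $N+N^*:\cT\to\cT^*$ is coercive, hence invertible. The equation $f=(a,Na)+(b,-N^*b)$ therefore has the unique solution
\[
a=(N+N^*)^{-1}(N^*f_0+f_1),\qquad b=(N+N^*)^{-1}(Nf_0-f_1).
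\]
So $\cX=\cX^+\oplus\cX^-$, with bounded projections $c^\pm$ onto $\cX^\pm$.

\begin{theorem}\label{thm:state}
The forms $\lambda^\pm(f,f')=\pm q(f,c^\pm f')$ on $\cV$ define a pure quasi-free state $\omega$. Its kernels $\Lambda^+$ and $\Lambda^-$ are complex conjugate.
\end{theorem}

\begin{proof}
The spaces $\cX^+$ and $\cX^-$ are $q$-orthogonal by the definition of $N^*$. The charges of $(a,Na)$ and $(b,-N^*b)$ are $2\Re(a|Na)_\Sigma$ and $-2\Re(b|Nb)_\Sigma$. Hence $\lambda^\pm(f,f')=\pm q(c^\pm f,c^\pm f')$ satisfy \eqref{eq:state}, and $\mu=\lambda^++\lambda^-$ is continuous and positive definite on $\cX$.

The involution $I=c^+-c^-$ preserves $\mu$, and $q(f,f')=\mu(If,f')$. By the Cauchy-Schwarz inequality, \eqref{eq:pure} holds with the supremum taken over $\cX$. The supremum over the dense subspace $\cV$ is the same, so $\omega$ is pure.

Let $\kappa f=(\overline{f_0},-\overline{f_1})$. Then $q(\kappa f,\kappa f')=-\overline{q(f,f')}$, and $\kappa$ exchanges $\cX^+$ and $\cX^-$ by Prop.~\ref{prop:DN}\,(2). Thus $\lambda^-(f,f')=\overline{\lambda^+(\kappa f,\kappa f')}$. Since $\rho G\overline\varphi=\kappa\rho G\varphi$, the last assertion follows.
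\end{proof}

\subsection{An example}
This subsection is not used in the proof. Let $g=-(dx^0)^2+h_0$ with $h_0$ complete, let $V\geq0$ be constant, and set $H=(-\Delta_{h_0}+V)^{1/2}$. We can take $\delta$ constant. Then $v_a(r)=F(\ii r)$, where
\[
F(z)=\frac{\sinh((1+\ii z)\delta H)}{\sinh(\delta H)}\,a,\qquad\text{and}\qquad N=H\coth(\delta H).
\]
So $\omega$ is the state computed in \cite[Subsect.~4.5]{GW}. At high frequencies $F(z)$ behaves like $\e^{\ii z\delta H}a$, which is bounded above the real axis but in general has no continuation below it. We now establish a one-sided bound of this kind for an arbitrary $P$.

\section{Analytic Hadamard property}\label{sec:had}

\subsection{Holomorphic approximations}
Let $T\subset D$ be the closed triangle with vertices $-1,1,\ii$. It is the union of the segments $[t,\ii]$ for $t\in[-1,1]$.

\begin{proposition}\label{prop:key}
For each $a\in\cT$ there is a family of holomorphic functions $F_E:D\to E$ such that:
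\begin{enumerate}
\item $\lim_EF_E(0)=a$ in $\cT$;
\item for all $w\in\coinf(\left]-1,1\right[;E)$,
\[
\int_{0<\pm t<1}L_t(\overline w,\p_t\overline w;F_E,F_E')\,dt=\mp\ii\,(w(0)|Na)_\Sigma;
\]
\item $\sup_{z\in T}\|F_E(z)\|\leq C\|a\|_\cT$, with $C$ independent of $a$ and $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Galerkin approximation.} By the Lax-Milgram lemma there is a unique $v_E\in\cW_E$ with
\begin{equation}\label{eq:galerkin}
B_0(w,v_E)=B_0(w,v_a)=(w(0)|Na)_\Sigma,\qquad w\in\cW_E.
\end{equation}
We have $B_0(v_E,v_E)=B_0(v_E,v_a)$, and $B_0(v_a-v_E,v_a-v_E)=B_0(v_a-w,v_a-v_E)$ for all $w\in\cW_E$. So \eqref{eq:coercive} gives
\begin{equation}\label{eq:cea}
\|v_E\|_\cW\leq8\|v_a\|_\cW\leq64\|a\|_\cT,\qquad
\|v_a-v_E\|_\cW\leq8\,{\rm dist}(v_a,\cW_E).
\end{equation}
In particular $\lim_Ev_E=v_a$ in $\cW$.

\emph{Step 2: extension to complex time.} We identify $E$ with $\cc^k$ by means of a real basis which is orthonormal in $\cH$, and denote the bilinear product on $\cc^k$ by a dot. For arguments in $E$,
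\[
L_z(w,\dot w;u,\dot u)=\dot w\cdot(A_2\dot u+A_1u)+w\cdot(A_1^{\mathsf T}\dot u+A_0u),
\]
where the matrices $A_j(z)$ are holomorphic in $D$. By \eqref{eq:close} we have $\|A_2-1\|\leq8\varepsilon$, so $A_2$ is invertible. The Euler-Lagrange equations
\begin{equation}\label{eq:ode}
p=A_2F'+A_1F,\qquad p'=A_1^{\mathsf T}F'+A_0F
\end{equation}
can thus be solved for $(F',p')$. They form a linear first order system with holomorphic coefficients, and all its solutions extend holomorphically to the disc $D$.

Set $F(\ii r)=v_E(r)$ and define $p$ on $[0,\ii]$ by the first equation in \eqref{eq:ode}, the prime standing for $\ii^{-1}\p_r$. Then \eqref{eq:galerkin}, applied to $w$ with $w(0)=0$, says that the second equation holds in the sense of distributions. Hence $(F,p)$ is an absolutely continuous solution of \eqref{eq:ode} along $[0,\ii]$. By uniqueness for the initial value problem, it is the restriction of a holomorphic solution $(F,p)$ on $D$. We take $F_E=F$, and (1) follows from Step 1.

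Along any segment $z=z_0+r\zeta$ in $D$, and for any $E$-valued $H^1$ function $w(r)$, the equations \eqref{eq:ode} give
\begin{equation}\label{eq:identity}
\p_r\big(\overline w\cdot p(z)\big)=\zeta\,L_z\big(\overline w,\zeta^{-1}\p_r\overline w;\,F(z),F'(z)\big).
\end{equation}
For $t\in[-1,1]$ let $v^t(r)=F(t+r(\ii-t))$. Since $F(\ii)=0$, we have $v^t\in\cW_E$, and $v^0=v_E$. Integrating \eqref{eq:identity} over $[t,\ii]$ yields
\begin{equation}\label{eq:boundary}
B_t(w,v^t)=-\ii\,\overline{w(0)}\cdot p(t),\qquad w\in\cW_E.
\end{equation}
For $t=0$, comparison with \eqref{eq:galerkin} shows that $\overline b\cdot p(0)=\ii(b|Na)_\Sigma$ for all $b\in E$. Integrating \eqref{eq:identity} over the real intervals $[0,1]$ and $[-1,0]$ now gives (2).

\emph{Step 3: conservation of charge.} On the real axis, \eqref{eq:identity} with $w=F$ reads
\[
\p_t(\overline F\cdot p)=L_t(\overline F,\overline{F'};F,F').
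\]
The right hand side is real, because $L_t$ is real and symmetric. So $\Im(\overline F\cdot p)$ is constant on $[-1,1]$, and \eqref{eq:boundary} gives
\[
\Re B_t(v^t,v^t)=\Im\big(\overline{F(t)}\cdot p(t)\big)=\Im\big(\overline{F(0)}\cdot p(0)\big)=\Re B_0(v_E,v_E).
\]
By \eqref{eq:coercive}, $\|v^t\|_\cW^2\leq8\|v_E\|_\cW^2$ for all $t\in[-1,1]$. Together with \eqref{eq:sup} and \eqref{eq:cea}, this proves (3).
\end{proof}

\subsection{The limit in real time}
For real $t$ we regard $F_E$ as a smooth function on $Z$. The next lemma expresses that, near $\Sigma$, these functions converge weakly to the solution of $Pu=0$ with Cauchy data $(a,Na)$.

\begin{lemma}\label{lem:limit}
Each $x_*\in\Sigma$ has a neighborhood $O\subset Z$ such that
\[
q\big(\rho G\varphi,(a,Na)\big)=\ii\lim_E\,(\varphi|F_E)_M,\qquad \varphi\in\coinf(O),\ a\in\cT.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:half}
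\lim_E\int_{\pm t>0}\overline{Pw}\,F_E\,\dvol=\pm\ii\,q\big(\rho w,(a,Na)\big),\qquad w\in\coinf(Z).
\end{equation}
If $w$ belongs to the algebraic tensor product $\coinf(\left]-1,1\right[)\otimes\coinf(\Sigma)$, then it is $E$-valued for all large $E$. By \eqref{eq:green} and Prop.~\ref{prop:key}\,(2), the integral is then equal to
\[
\mp(\p_nw|F_E(0))_\Sigma\pm\ii(w(0)|Na)_\Sigma=\pm\ii\,q\big(\rho w,(F_E(0),Na)\big),
\]
and Prop.~\ref{prop:key}\,(1) gives the limit. Such $w$ are dense in $\coinf(Z)$, and by Prop.~\ref{prop:key}\,(3) the integrals are continuous in $w$ uniformly in $E$. This proves \eqref{eq:half}.

As a relatively compact neighborhood $O$ shrinks to $x_*$, the compact sets $K_\pm=J^\mp(\overline O)\cap J^\pm(\Sigma)$ decrease to $J^\mp(x_*)\cap J^\pm(\Sigma)=\{x_*\}$. We can therefore choose $O\subset Z$ with $K_\pm\subset Z$, and $\theta\in\coinf(Z)$ equal to $1$ near $K_+\cup K_-$. For $\varphi\in\coinf(O)$ let $w_+=\theta\Ga\varphi$ and $w_-=\theta\Gr\varphi$. Then $Pw_\pm=\varphi$ on $\{\pm t>0\}$, and $\rho w_+-\rho w_-=-\rho G\varphi$. Adding the identities \eqref{eq:half} for $w_+$ and $w_-$, with the corresponding signs, gives the lemma.
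\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}
By Thm.~\ref{thm:state} and Lemma~\ref{lem:reduc}, it suffices to show that $(X_*,X_*')\notin\WFA(\Lambda^+)'$ if $X_*=(x_*,\xi_*)\in\cN^-$, $x_*\in\Sigma$, and $X_*'\in T^*M$ is arbitrary.

We use analytic local coordinates $y$ on $\Sigma$ centered at $x_*$, and the chart $x=(x^0,y)$. The $dx^0$ component of $\xi_*$ is negative. After rescaling both covectors we may assume that it equals $-1$. In \eqref{eq:packet} we take a cutoff $\chi=\chi_0(t)\chi_1(y)$ supported in the chart and in the set $O$ of Lemma~\ref{lem:limit}, where $\chi_1=1$ near $0$ and $\chi_0=1$ on an interval $[-\beta,\beta]$, $0<\beta<1$. Thus
\[
\overline{\varphi_{X,\nu}}=\chi\,\e^{\nu\Phi_X},\qquad \Phi_X(x)=-\ii x\cdot\xi-\tfrac12(x-x_0)^2,\qquad X=(x_0,\xi).
\]
For $z=t+\ii s\in T$ we have $0\leq\delta s\leq1$, and hence
\[
\Re\Phi_{X_*}(\delta z,y)=-\delta s+\tfrac12\delta^2(s^2-t^2)-\tfrac12y^2\leq-\tfrac12(\delta s+\delta^2t^2).
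\]
This is negative for $z\neq0$. Let $\Gamma\subset T\setminus\{0\}$ be the polygonal path through $-1,-\beta,\ii\beta,\beta,1$. By compactness there is $c>0$ such that $\Re\Phi_X(\delta z,y)\leq-c$ for $z\in\Gamma$, $y\in\supp\chi_1$ and $X$ near $X_*$.

Let $a\in\cT$. For each fixed $y$ we apply Cauchy's theorem to the triangle with vertices $-\beta,\beta,\ii\beta$, on which $\chi_0(\Re z)=1$, and obtain
\[
(\varphi_{X,\nu}|F_E)_M=\int_\Gamma\int_\Sigma\chi_0(\Re z)\chi_1(y)\,\e^{\nu\Phi_X(\delta z,y)}F_E(z,y)\,m(\delta z,y)\,\delta\,d\sigma\,dz.
\]
By the Cauchy-Schwarz inequality in $y$ and Prop.~\ref{prop:key}\,(3), this is bounded by $C\e^{-c\nu}\|a\|_\cT$, with $C$ independent of $E$, $a$, $\nu$ and $X$. Lemma~\ref{lem:limit} gives
\begin{equation}\label{eq:decay}
\big|q\big(\rho G\varphi_{X,\nu},(a,Na)\big)\big|\leq C\e^{-c\nu}\|a\|_\cT,\qquad a\in\cT.
\end{equation}

Now let $\varphi'_{X',\nu}$ be wave packets in an analytic chart around the base point of $X_*'$, and define $a$ by $(a,Na)=c^+\rho G\varphi'_{X',\nu}$. The map $c^+\rho G:\coinf(M)\to\cX$ is continuous, so $\|a\|_\cT=O(\nu^\ell)$ for some $\ell$, uniformly for $X'$ near $X_*'$. By \eqref{eq:decay} and the definition of $\lambda^+$,
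\[
(\varphi_{X,\nu}|\Lambda^+\varphi'_{X',\nu})_M=O(\nu^\ell\e^{-c\nu})
\]
uniformly for $(X,X')$ near $(X_*,X_*')$. The function $\varphi_{X,\nu}\otimes\overline{\varphi'_{X',\nu}}$ is a wave packet on $M\times M$ with covector $(\xi,-\xi')$. The criterion of Subsect.~\ref{ss:wf} therefore shows that $(X_*,X_*')\notin\WFA(\Lambda^+)'$. Hence the pure state $\omega$ is an analytic Hadamard state. \qed

\begin{thebibliography}{GMW}

\bibitem[BGP]{BGP} C.~B\"ar, N.~Ginoux, F.~Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, EMS, 2007.

\bibitem[B]{B} J.-M.~Bony, \emph{\'Equivalence des diverses notions de spectre singulier analytique}, S\'eminaire Goulaouic-Schwartz 1976--77, exp.~3.

\bibitem[C]{C} J.~C\'ea, \emph{Approximation variationnelle des probl\`emes aux limites}, Ann. Inst. Fourier \textbf{14} (1964), 345--444.

\bibitem[DG]{DG} J.~Derezi\'nski, C.~G\'erard, \emph{Mathematics of Quantization and Quantum Fields}, Cambridge University Press, 2013.

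\bibitem[FNW]{FNW} S.~A.~Fulling, F.~J.~Narcowich, R.~M.~Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Physics \textbf{136} (1981), 243--272.

\bibitem[G1]{G1} C.~G\'erard, \emph{On the Hartle-Hawking-Israel states for spacetimes with static bifurcate Killing horizons}, preprint, 2016; see also \emph{The Hartle-Hawking-Israel state on stationary black hole spacetimes}, arXiv:1806.07645.

\bibitem[G2]{G2} C.~G\'erard, \emph{Microlocal Analysis of Quantum Fields on Curved Spacetimes}, EMS, 2019; arXiv:1901.10175.

\bibitem[GMW]{GMW} C.~G\'erard, S.~Murro, M.~Wrochna, \emph{Wick rotation of linearized gravity in Gaussian time and Calder\'on projectors}, arXiv:2204.01094.

\bibitem[GW]{GW} C.~G\'erard, M.~Wrochna, \emph{Analytic Hadamard states, Calder\'on projectors and Wick rotation near analytic Cauchy surfaces}, Comm. Math. Phys. \textbf{366} (2019), 29--65; arXiv:1706.08942.

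\bibitem[Hi]{Hi} E.~Hille, \emph{Oscillation theorems in the complex domain}, Trans. Amer. Math. Soc. \textbf{23} (1922), 350--385.

\bibitem[H1]{H1} L.~H\"ormander, \emph{Uniqueness theorems and wave front sets for solutions of linear differential equations with analytic coefficients}, Comm. Pure Appl. Math. \textbf{24} (1971), 671--704.

\bibitem[H2]{H2} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[KW]{KW} B.~S.~Kay, R.~M.~Wald, \emph{Theorems on the uniqueness and thermal properties of stationary, nonsingular, quasifree states on spacetimes with a bifurcate Killing horizon}, Phys. Rep. \textbf{207} (1991), 49--136.

\bibitem[KS]{KS} M.~Kontsevich, G.~Segal, \emph{Wick rotation and the positivity of energy in quantum field theory}, Q. J. Math. \textbf{72} (2021), 673--699.

\bibitem[ON]{ON} B.~O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

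\bibitem[Sch]{Sch} P.~Schapira, \emph{Wick rotation for D-modules}, arXiv:1702.00003.

\bibitem[Sj]{Sj} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).

\bibitem[SVW]{SVW} A.~Strohmaier, R.~Verch, M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved spacetimes: analytic wavefront sets and Reeh-Schlieder theorems}, J. Math. Phys. \textbf{43} (2002), 5514--5530.

\bibitem[SW]{SW} A.~Strohmaier, E.~Witten, \emph{Analytic states in quantum field theory on curved spacetimes}, arXiv:2302.02709.

\bibitem[W]{W} M.~Wrochna, \emph{Wick rotation of the time variables for two-point functions on analytic backgrounds}, arXiv:1808.03859.

\end{thebibliography}
\end{document}
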